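\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,esint}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\sH}{\mathsf H}
\newcommand{\sI}{\mathsf I}
\newcommand{\sK}{\mathsf K}
\newcommand{\sR}{\mathsf R}
\newcommand{\sT}{\mathsf T}
\newcommand{\sn}{\mathsf n}
\newcommand{\sw}{\mathsf w}
\newcommand{\sz}{\mathsf z}

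\title[Kinetic mixtures beyond shocks]{From kinetic mixtures to two-phase flow with shocks and vacuum:\\ A global hydrodynamic limit for large data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We study the BGK model for a binary gas mixture of Cho, Choi, Hwang, and Song in one space dimension. The species have arbitrary particle masses and a common adiabatic exponent $\gamma\in(\frac75,3)$, and the collision frequency is the total density. We consider data of finite mass and energy whose composition is a smooth function of the mass coordinate. We prove that, along a subsequence, the kinetic solutions converge strongly and for all times to an entropy solution of the $3\times3$ two-phase Euler system. No smallness and no uniform bound on the density or the velocity is assumed, and the limit may contain shocks and vacuum. The proof combines an $O(\sqrt\e)$ estimate for the separation of the species, a regularity estimate at the scale of the local mean free path, and compensated compactness.
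\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Solutions of the compressible Euler equations form shocks in finite time. A derivation of these equations from kinetic theory is therefore incomplete as long as it requires a smooth limit. For isentropic gases, the natural kinetic models are the BGK equations of Bouchut \cite{B99}, whose equilibria are truncated Maxwellians. Berthelin and Vasseur \cite{BV05} proved their hydrodynamic limit before shocks by the relative entropy method, and Koo and Song \cite{KS24} constructed the solutions needed for that argument.

Cho, Choi, Hwang, and Song \cite{CCHS} extended this model to binary mixtures and derived the two-phase isentropic Euler system on the life span of a strong solution. The high-friction limit of multicomponent Euler flows is known in the same regime \cite{HJT19}. The computations in \cite{CCHS}, however, concern Riemann problems and suggest that the convergence persists after shocks appear.

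The results past shock formation that we know of concern other models. Berthelin and Bouchut treated a single species, first for a vector-valued BGK system with a large family of kinetic entropies and invariant regions \cite{BB02a}, and then for a system with one kinetic entropy \cite{BB02b}. Compensated compactness was applied to relaxation systems in \cite{CLL94,T99}. Chen and Perepelitsa \cite{CP10} used it to prove the inviscid limit of the isentropic Navier--Stokes equations for finite-energy data, building on \cite{D83,LPT94,LPS96,LW07}. It has also been used for gas dynamics with a third, entropy-like variable \cite{FHK10,Lu20}. Recent limits toward small $BV$ solutions and Riemann solutions are in \cite{CKV24,CKK26}. To our knowledge, there is no global large-data Euler limit in the literature for a kinetic mixture. The purpose of this paper is to prove one.

We consider the model of \cite{CCHS} for $x,v\in\R$, with $\gamma_1=\gamma_2=\gamma$ and with both collision frequencies equal to the total mass density. We absorb the particle mass $m_i$ into $f_i$, so that the equations read
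\begin{equation}\label{bgk}
\pa_tf_i+v\pa_xf_i=\frac{\rho}{\e}(M_i-f_i),\qquad i=1,2.
\end{equation}
Here $F=f_1+f_2$ and
\[
\rho_i=\int f_i\,dv,\qquad \rho=\rho_1+\rho_2,\qquad j=\rho u=\int vF\,dv,\qquad c=\frac{\rho_1}{\rho}.
\]
With $\theta=\frac{\gamma-1}2$, $\lambda=\frac{3-\gamma}{2(\gamma-1)}$ and $\kappa_i=m_i^{-(\gamma+1)/2}$, the equilibria are
\[
M_i=M_i[\rho_i,u]=\mathsf c_i\big(a_i^2-(v-u)^2\big)_+^\lambda,\qquad a_i^2=\frac{2\gamma}{\gamma-1}\kappa_i\rho_i^{\gamma-1}.
\]
The constant $\mathsf c_i$ is fixed by $\int M_i\,dv=\rho_i$, and then $\int(v-u)^2M_i\,dv=p_i:=\kappa_i\rho_i^\gamma$. Frequencies that are linear in the densities are the usual ones for mixtures \cite{AAP02}. The limit system is
\begin{equation}\label{euler}
\pa_t\rho_i+\pa_x(\rho_iu)=0,\qquad \pa_t(\rho u)+\pa_x(\rho u^2+p)=0,\qquad p=p_1+p_2,
\end{equation}
and its energy is $E=\frac12\rho u^2+\frac p{\gamma-1}$.

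Our main result, Theorem \ref{main}, states that solutions of \eqref{bgk} converge globally in time to an entropy solution of \eqref{euler}. There are three difficulties.

First, \eqref{euler} has few entropies. Those of the gas with frozen composition satisfy balance laws containing $\pa_xc$, and pressure gradients separate the two species at the kinetic level. We show that $c$ stays within $O(\sqrt\e)$ of the transported initial composition. This rests on an exact identity, available because the friction between the species is the Jacobian of their two mass coordinates.

Second, the only entropy dissipated by \eqref{bgk} is the energy, and there is no viscous term to control derivatives. We prove instead an $L^2$ estimate for increments at the scale of the mean free path. This scale depends on the density, so all densities have to be treated at once.

Third, the density and the velocity have no uniform bounds. We divide the state space into patches related by the scaling and Galilean symmetries. On each patch we correct a kinetic moment by a function of truncated moments.

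The paper is organized as follows. Section \ref{sec2} collects the entropy identity and the moment bounds. Section \ref{sec3} contains the main theorem and its proof. Appendix \ref{appA} proves two pointwise lemmas on truncated Maxwellians, and Appendix \ref{appB} constructs global solutions of \eqref{bgk}.

\section{Structural properties: Entropy dissipation and moment bounds}\label{sec2}

We fix $T>0$. The symbol $\iint$ without differentials is the integral over $(0,T)\times\R$, $\|\cdot\|_1$ is the norm of $L^1(dv)$, and $\langle v\rangle=(1+v^2)^{1/2}$. We put $r=\rho^\theta$, so that $\rho=r^{2\lambda+1}$ and $p\approx\rho^\gamma=r^{2\lambda+3}$. We also set
\begin{gather*}
g_i=(f_i/\mathsf c_i)^{1/\lambda},\qquad G_i=a_i^2-(v-u)^2,\qquad \mathfrak d_i=(g_i-G_i)(f_i-M_i)\ge0,\qquad D=\sum_i\int\mathfrak d_i\,dv,\\
J_i=\int(v-u)f_i\,dv,\qquad P_i=\int(v-u)^2f_i\,dv,\qquad P=P_1+P_2,\qquad \sI_m(t)=\sum_i\int_{\R^2}(1+v^2+g_i)^{m/2}f_i\,dxdv.
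\end{gather*}
By a \emph{solution} we mean a nonnegative distributional solution $f_i\in C([0,\infty);L^1(\R^2))$ of \eqref{bgk} such that, for all $m$ and $T$,
\begin{equation}\label{class}
\sup_{t\le T}\sI_m(t)+\sum_i\iint\rho\int(1+v^2+g_i)^mf_i\,dv<\infty .
\end{equation}
This is a qualitative condition, with no uniformity in $\e$. It makes the computations below absolutely convergent, and they are justified by the chain rule along almost every characteristic.

The operator conserves the mass of each species and the total momentum. Hence, with $\sT=\pa_t+v\pa_x$, the potentials $y=\int_{-\infty}^x\rho$ and $W=\int_{-\infty}^xj$ satisfy
\begin{equation}\label{pot}
\sT y=\rho(v-u),\qquad \sT W=\rho u(v-u)-P .
\end{equation}
Let $e_i(f_i)=\frac{\lambda}{2(\lambda+1)}g_if_i$, so that $e_i'=g_i/2$, and let $\mathcal H=\sum_i\int(\frac12v^2f_i+e_i)\,dxdv$. The multiplier $v^2+G_i=a_i^2-u^2+2uv$ is a collision invariant. Therefore
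\begin{equation}\label{H}
\mathcal H(T)+\frac1{2\e}\iint\rho D=\mathcal H(0),\qquad \int E\,dx\le\mathcal H ,
\end{equation}
where the inequality follows from the convexity of $e_i$.

We use the weights
\[
\sz_i=(v-u)^2+g_i+a_i^2,\qquad \sw_i=1+|u|+|v|+\sqrt{g_i}+a_i,\qquad \cT_m=\sum_i\int\sw_i^m\sz_i(f_i+M_i)\,dv .
\]
Note that $\rho^\gamma+P\ls\cT_0$ and $\rho^{\gamma+1}u^2+P\int v^2F\,dv\ls\rho\cT_2$. The following variant of the Berthelin--Vasseur inequality \cite{BV05} is proved in Appendix \ref{appA}.

\begin{lemma}\label{dist}
On $\mathcal O_i=\{v:(v-u)^2+g_i>2a_i^2\}$ we have $f_i\ge M_i$. Moreover,
\begin{gather}
\int_{\mathcal O_i}\sz_i|f_i-M_i|\,dv\ls D,\qquad a_i^2\|f_i-M_i\|_1\ls\sqrt{p_iD},\label{d1}\\
|J_i|\ls\sqrt{\rho D},\qquad \int\sz_i|f_i-M_i|\,dv\ls\sqrt{pD}+D,\qquad\int\sw_i\sz_i|f_i-M_i|\,dv\ls\sqrt{\cT_2D}.\label{d2}
\end{gather}
\end{lemma}

The next lemma uses the mass coordinate as a weight, as in Bony's interaction functional \cite{Bo87}. For use in Appendix \ref{appB}, we allow any collision frequency $0\le\nu\le\rho$ in \eqref{bgk}. Then \eqref{H} holds with $\nu D$ in place of $\rho D$.

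\begin{lemma}\label{mom}
\emph{(i)} For fixed $\e$ and $m$, the quantities $\sup_t\sI_m(t)$ and $\iint\nu\cT_m$ are bounded in terms of the initial moments, independently of $\nu$.

\emph{(ii)} If $\nu=\rho$, $\sI_2(0)\le C_0$ and $\sI_4(0)\le C_0\e^{-2}$, then, uniformly in $T$,
\begin{equation}\label{apr}
\iint\rho D\ls\e,\qquad\iint\rho\cT_0\ls1,\qquad\iint\rho\cT_2\ls\e^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal P_m=\int(1+|u|+|v|)^m(v-u)^2F\,dv$. Let $\Sigma_0=0$ and $\Sigma_m=\e^{-1}\sum_i\iint\nu\int\sw_i^{m-1}\sz_i|f_i-M_i|\,dv$ for $m\ge1$. We test the sum of the equations with $\langle v\rangle^{m+1}$ and with $y\psi(v)$, where $\psi=v\langle v\rangle^m$. In the collision term we subtract the tangent line at $v=u$. By \eqref{pot}, the transport term for $y\psi$ is $\rho\int(v-u)(\psi(v)-\psi(u))F\,dv\gs\rho\mathcal P_m$. Thus
\begin{equation}\label{m1}
\sup_t\int\langle v\rangle^{m+1}F\,dxdv+\iint\rho\mathcal P_m\ls\sI_2(0)+\sI_{m+1}(0)+\Sigma_m .
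\end{equation}
For $m=0$, the first term is bounded by the mass and the energy.

Next let $\sH_i=g_i(1+v^2+g_i)^{m/2}$ and $\Lambda_i=p_i(1+|u|+a_i)^m$. Fix a large $K$. For small $\sigma=\sigma(K)$, at most half of the mass of $f_i$ lies in $\{|v-u|\le\sigma a_i,\ g_i\le Ka_i^2\}$. The rest lies in $\{|v-u|>\sigma a_i\}$ or in $\{|v-u|\le\sigma a_i,\ g_i>Ka_i^2\}$. This gives
\[
\Lambda_i\le CK^{-1}\int\sH_if_i\,dv+C_K\mathcal P_m .
\]
Distinguishing $f_i\ge4M_i$ from $f_i<4M_i$, we also find $\int\sH_iM_i\le\frac14\int\sH_if_i+C\Lambda_i$. Hence $\int\sH_i(M_i-f_i)\le C\mathcal P_m-\frac12\int\sH_if_i$. By Young's inequality, $\cT_m\ls\mathcal P_m+\sum_i(\Lambda_i+\int\sH_if_i)$. Multiplying the $i$th equation by $\sH_i$, we obtain
\begin{equation}\label{m2}
\e\sup_t\sum_i\int g_i^{1+m/2}f_i\,dxdv+\iint\nu\cT_m\ls\e\sI_{m+2}(0)+\iint\nu\mathcal P_m .
\end{equation}
Since $\Sigma_m\le\e^{-1}\iint\nu\cT_{m-1}$, part (i) follows by induction.

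In (ii), the first bound is \eqref{H} and the second is the case $m=0$. For $m=2$ we have $\sI_3(0)\ls\e^{-1}$ by interpolation, and $\Sigma_2\ls\e^{-1/2}(\iint\rho\cT_2)^{1/2}$ by \eqref{d2}. Then \eqref{m1} and \eqref{m2} give the third bound.
\end{proof}

\section{Rigorous derivation: Compensated compactness method}\label{sec3}

\begin{theorem}\label{main}
Let $\frac75<\gamma<3$ and $m_1,m_2>0$. Let $c_0:\R\to[c_-,c_+]\subset(0,1)$ be smooth, with $c_0'$ compactly supported. Let $f^\e$, $0<\e<\frac12$, be solutions of \eqref{bgk} whose initial data satisfy
\[
\rho_1^\e=c_0(y^\e)\rho^\e,\qquad \sI_2\le C_0,\qquad\sI_4\le C_0\e^{-2},\qquad(\rho^\e,j^\e)\to(\rho^{\rm in},j^{\rm in})\ \text{ in }L^1(\R).
\]
Then
\begin{equation}\label{comp}
\int_0^\infty\!\!\int_\R(\rho^\e)^{\gamma+1}|c^\e-c_0(y^\e)|^2\,dxdt\le C\e ,
\end{equation}
and every sequence $\e\to0$ has a subsequence along which
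\[
f_i^\e\to M_i[\rho_i,u]\qquad\text{in }L^1_{\rm loc}\big([0,\infty)\times\R;L^1(\langle v\rangle^2dv)\big).
\]
The limit is a global weak solution of \eqref{euler} with initial density $\rho^{\rm in}$ and initial momentum $j^{\rm in}$. It satisfies $\rho_1=c_0(y)\rho$ and $\rho^{\gamma+1}+\rho|u|^3\in L^1_{\rm loc}([0,\infty)\times\R)$. Moreover,
\begin{equation}\label{ent}
\pa_tE+\pa_x\big((E+p)u\big)\le0
\end{equation}
in the sense of distributions on $(0,\infty)\times\R$, and $\int E(t)\,dx\le\liminf\mathcal H^\e(0)$ for a.e.\ $t$.
\end{theorem}

\begin{remark}
The kinetic data need not be close to equilibrium. Every pair $(\rho^{\rm in},u^{\rm in})$ of finite mass and energy is covered. Indeed, restrict it to $\{|x|+\rho^{\rm in}+|u^{\rm in}|\le\e^{-1/2}\}$ and take the Maxwellians with composition $c_0(y^\e)$. These data satisfy the hypotheses, $\mathcal H^\e(0)\to\int E^{\rm in}dx$, and Appendix \ref{appB} provides the solutions.
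\end{remark}

\begin{remark}
The theorem does not cover all of the setting of \cite{CCHS}, where the exponents may differ and the rigorous limit is proved for constant frequencies. Equal exponents, the frequency $\rho$, and the smoothness of $c_0$ are what we need for \eqref{comp}. In particular, initial jumps of the density and the velocity are allowed, but jumps of the composition are not. The condition $\gamma>\frac75$, that is $\lambda<2$, enters through Lemma \ref{edge} and \eqref{source}. We do not claim that the limit is unique.
\end{remark}

From now on we drop the index $\e$. Constants may depend on $\gamma$, $m_i$, $c_0$ and $C_0$. We write
\[
b=c_0(y),\qquad \cD=D+\rho^\gamma(c-b)^2 .
\]

\subsection{Estimate of the composition}

We first evaluate certain weighted integrals of the friction force $\rho J_i/\e$.

\begin{lemma}\label{exch}
Let $A=A(y)$ and $B=B(y)$ be smooth, with $A'$ and $B$ compactly supported. Then, uniformly in $T$,
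\[
\frac1\e\iint\rho J_i(Au+BW)=\iint u\big[(A'+B)\rho P_i-B\rho_iP\big]+O(1).
\]
\end{lemma}

\begin{proof}
The function
\[
\Phi(y,W,v)=\int_0^v\Big[B(y+\e s)\big(W+\e s(v-\tfrac s2)\big)+A(y+\e s)(v-s)\Big]ds
\]
solves $\Phi_v-\e\Phi_y-\e v\Phi_W=Av+BW$, by the method of characteristics. With $\xi=y+\e v$,
\[
\Phi_v=B(\xi)\big(W+\tfrac\e2v^2\big)+\int_0^v\big[\e sB(y+\e s)+A(y+\e s)\big]ds .
\]
The potentials $y$ and $W$ are bounded, and $\e|v|\ls1$ when $\xi\in\operatorname{supp}B$. Hence $|\Phi|\ls\langle v\rangle^2$ and
\[
\Phi_{vv}=A+O(\e\langle v\rangle),\quad \Phi_{yv}=A'v+O(1+\e v^2),\quad\Phi_{Wv}=B+O(\e|v|),\quad\Phi_W=Bv+O(\e v^2).
\]
We differentiate the bounded quantity $\int(\Phi f_i+Ae_i)\,dxdv$ in time and expand in $v$ around $u$. By \eqref{pot}, the transport terms are
\begin{align*}
&\rho\int(v-u)\big[(\Phi_y+u\Phi_W)f_i+A'e_i\big]dv-P\int\Phi_Wf_i\,dv\\
&\quad=\rho J_i(\Phi_y+u\Phi_W)|_{v=u}+u\big[(A'+B)\rho P_i-B\rho_iP\big]\\
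&\qquad+A'\rho\int(v-u)\big[\tfrac12(v-u)^2f_i+e_i\big]dv-BPJ_i+O(\rho P+\e\rho\cT_2).
\end{align*}
The integral in the last line vanishes at $f_i=M_i$ by symmetry. By \eqref{d2}, it and $PJ_i$ contribute $O(\rho\sqrt{\cT_2D})$. The collision terms are
\[
\frac\rho\e\int\big(\Phi+\tfrac12Ag_i\big)(M_i-f_i)\,dv=-\frac\rho\e J_i\Phi_v|_{v=u}-\frac{A\rho}{2\e}\int\mathfrak d_i\,dv+O\big(\rho\sqrt{\cT_2D}\big).
\]
The terms in $J_i$ add up to $-\e^{-1}\rho J_i(Au+BW)$. All the errors, and $\rho D/\e$, have bounded integrals by \eqref{apr}.
\end{proof}

\begin{proposition}\label{pcomp}
We have $\iint\rho\cD\ls\e$, uniformly in $T$. In particular, \eqref{comp} holds.
\end{proposition}

\begin{proof}
Let $Z=\e^{-1}\iint\rho^{\gamma+1}(c-b)^2$, which is finite by \eqref{apr}. Since the exponents are equal, $p_1=\pi(c)p$ with
\[
\pi(c)=\frac{\kappa_1c^\gamma}{\kappa_1c^\gamma+\kappa_2(1-c)^\gamma}.
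\]
This function has a positive derivative on $(0,1)$. Put $\pi_0(y)=\pi(c_0(y))$ and
\[
\phi=\int_0^yc_0(s)\,ds-\int_{-\infty}^x\rho_1\,dx' .
\]
Then $\phi=0$ at $t=0$, and $\sT\phi=J_1-\rho(c-b)(v-u)$. Writing $j_1=\int vf_1\,dv$, we compute from \eqref{bgk} and \eqref{pot}
\begin{align*}
\frac d{dt}\int\phi(j_1-\pi_0j)\,dx&=\int\Big[J_1^2-(\pi_0-c_0)\rho uJ_1-\rho(c-b)(P_1-\pi_0P)-\pi_0'\phi\rho P-\frac1\e\rho\phi J_1\Big]dx,\\
\frac d{dt}\int\frac{\rho\phi^2}2\,dx&=\int\rho\phi J_1\,dx,\qquad \frac d{dt}\int\pi_0'\rho\phi W\,dx=\int\pi_0'\rho(WJ_1-\phi P)\,dx .
\end{align*}
With $A=\pi_0-c_0$ and $B=\pi_0'$, these combine into
\begin{equation}\label{cid}
\frac d{dt}\int\Big[\frac{\rho\phi^2}{2\e}+\phi(j_1-\pi_0j)-B\rho\phi W\Big]dx+\int\rho(c-b)(P_1-\pi_0P)\,dx=\int\big[J_1^2-\rho J_1(Au+BW)\big]dx .
\end{equation}
The integral under the time derivative vanishes at $t=0$, and it is at least $-C\e$ by Young's inequality. By \eqref{d2} we have $J_1^2\ls\rho D$ and $P_1-\pi_0P=(\pi(c)-\pi(b))p+O(\sqrt{pD}+D)$. Since $(c-b)(\pi(c)-\pi(b))\gs(c-b)^2$, we obtain
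\[
Z\ls1+\frac1\e\Big|\iint\rho J_1(Au+BW)\Big| .
\]

Apply Lemma \ref{exch} with $B=0$ and sum over $i$. As $J_1+J_2=0$, this gives $\iint\Lambda(y)\rho uP=O(1)$ for every $\Lambda\in C_c^\infty(\R)$. Now apply the lemma with $i=1$ and the functions $A,B$ in \eqref{cid}. Replacing $P_1$ by $\pi_0P$ and $\rho_1$ by $b\rho$ on its right-hand side gives an integral of the type just bounded. By \eqref{d2} and \eqref{apr}, the error in this replacement is at most
\[
C\iint\big(\rho^{\gamma+1}|u||c-b|+\rho\sqrt{\cT_2D}\big)\ls\sqrt Z+1 .
\]
Thus $Z\ls1+\sqrt Z$.
\end{proof}

\subsection{Increments at the scale of the mean free path}

We call $U=(r,u,b)$ the \emph{state}, with $b\in[c_-,c_+]$. Let $M_i^U$ be the Maxwellians with velocity $u$ and densities $b\rho$ and $(1-b)\rho$. Their radii $a_i^U$ are comparable to $r$. Maxwellians with the same velocity are ordered by their densities. Hence Lemma \ref{dist} gives
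\begin{equation}\label{d3}
\|f_i-M_i\|_1+\|f_i-M_i^U\|_1\ls\rho\min\{1,(\cD/\rho^\gamma)^{1/2}\},\qquad\int(v-u)^2|f_i-M_i^U|\,dv\ls\sqrt{\rho^\gamma\cD}+\cD .
\end{equation}
Here and below, the case $|c-b|\ge\frac12\min\{c_-,1-c_+\}$ is trivial because then $\cD\gs\rho^\gamma$. In the opposite case $a_i\approx r$.

We measure the difference of two states by
\[
d(U,U')=\min\Big\{1,\frac{|r-r'|+|u-u'|}{\max\{r,r'\}}+|b-b'|\Big\}.
\]
Let $\tau_s$ be the translation $x\mapsto x+s$, and write $d_s=d(U,\tau_sU)$.

For $L\in2^{\mathbb Z}$, the collision time and the mean free path at $r\approx L$ are $t_L=\e L^{-2\lambda-1}$ and $h_L=Lt_L$. For any $w\in\R$, the change of variables
\[
v=w+Lv',\qquad f_i=L^{2\lambda}f_i',\qquad t=t_Lt',\qquad x=wt+h_Lx'
\]
turns \eqref{bgk} into the same equation with $\e=1$. We call these the \emph{normalized variables} and omit the primes. The integrals $\e^{-1}\iint\rho\cD$ and $\int e_i\,dxdv$ become $\e L^3\iint\rho\cD$ and $\e L^3\int e_i\,dxdv$. In normalized variables we define
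\[
\cN_L=\e L^3\sup_{h\in\R}\frac1{(1+|h|)^2}\iint\one_{\{1\le r<2\}}d_h^2 .
\]
By \eqref{apr}, $\sum_L\cN_L\ls\e^{-1}\iint\rho^{\gamma+1}<\infty$. Since $h_L/h_{RL}=R^{2\lambda}$, for dyadic $R\gs1$ we have
\begin{equation}\label{conv}
\e L^3\iint\one_{\{R\le r<2R\}}d_h^2\ls(1+|h|)^2R^{-4}\cN_{RL}.
\end{equation}

We shall truncate $f_i$ at a fixed height. A very dense Maxwellian reaches such heights only near the edges of its support. The next lemma, proved in Appendix \ref{appA}, quantifies this. Put $\delta=\frac14\min\{1,4-2\lambda\}>0$.

\begin{lemma}\label{edge}
Let $\beta$ be Lipschitz and piecewise $C^1$ on $[0,\infty)$, with $\beta(0)=0$, and constant for large arguments. Let $r_0>0$. If $r\ge r_0/2$, then
\[
\|\beta(f_i)-\beta(M_i^U)\|_1\ls\sqrt\cD+\cD,\qquad\|\beta'(f_i)(f_i-M_i)\|_1\ls r^{-\delta}\cD+r^{\delta-\frac12}\sqrt\cD .
\]
\end{lemma}

Given $\beta$, $r_0$ and $H>0$, define in normalized variables
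\begin{gather*}
\sn=\one_{\{r\ge r_0/2\}}\min\Big\{1,\sum_i\|\beta(f_i)-\beta(M_i^U)\|_1\Big\},\qquad\Gamma_H=\fint_{-H}^H\big(d_s+\one_{\{\tau_sr\ge r/2\}}\tau_s\sn\big)\,ds,\\
\mathfrak m_L=\e L^3\iint_{\{r\ge r_0/2\}}r^{-\delta}\rho\cD .
\end{gather*}
Then $\sn^2\ls\cD$, and $\sum_L\mathfrak m_L\ls1$ by Proposition \ref{pcomp}. We claim that for every $\sigma>0$,
\begin{equation}\label{source}
\e L^3\iint_{\{r\ge r_0\}}\rho\,\Gamma_H\sum_i\|\beta'(f_i)(f_i-M_i)\|_1\le(1+H)\Big(\sigma\sum_{R\ge r_0/2}R^{-\delta}\cN_{RL}+C_\sigma\mathfrak m_L\Big).
\end{equation}
By Lemma \ref{edge} and Young's inequality, $1+H$ times the integrand is at most
\[
C_\sigma(1+H)^2r^{-\delta}\rho\cD+\sigma r^{2\lambda+3\delta}\Gamma_H^2 .
\]
The part of $\Gamma_H^2$ containing $d_s$ is bounded by \eqref{conv}, because $2\lambda+3\delta-4\le-\delta$. The other part is bounded by $\mathfrak m_L$, because $r^{2\lambda+3\delta}\sn^2\ls r^{-\delta}\rho\cD$. This proves \eqref{source}.

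\begin{proposition}\label{incr}
We have $\sum_L\cN_L\ls1$.
\end{proposition}

The proof uses an interaction identity of Varadhan's type, as in Golse and Perthame \cite{GP13}. Small relative velocities are split off as in the averaging lemmas of \cite{GLPS88}.

\begin{proof}
Fix $L$ and use normalized variables with $w=0$. Choose $s_0>0$ such that $(a_i^U)^2\ge4s_0$ when $r\ge1$. Choose $r_0\in(0,1)$ such that $a_i^2$ and $(a_i^U)^2$ are at most $s_0/2$ when $r<r_0$. Let $\beta(f_i)=\beta_0(g_i)$, where $\beta_0\ge0$ is smooth with support $[s_0,2s_0]$. Put
\[
\phi=\beta(f_i),\qquad\phi^U=\beta(M_i^U),\qquad S=\sT\phi=\rho\beta'(f_i)(M_i-f_i).
\]
Summation over $i$ is understood. For $0<\sigma\le1$ let
\[
Q_\sigma(\phi)=\int e^{-(v-v')^2/\sigma^2}\phi(v)\phi(v')\,dvdv',\qquad\sK(z)=\frac{e^{-z^2}-e^{-z^2/\sigma^2}}z .
\]
The forms $Q_\sigma$ are positive definite, with $Q_\sigma(\phi)\le\sqrt\pi\sigma\|\phi\|_{L^2}^2$ and $Q_\sigma(\phi)\le Q_1(|\phi|)$. The kernel $\sK$ is an odd Schwartz function.

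\emph{Step 1: Equilibria.} Write $d=d(U,U')$ and $\bar r=\max\{r,r'\}$. Then
\begin{equation}\label{eqs}
\begin{gathered}
Q_1(\phi^U-\phi^{U'})\gs d^2\quad\text{if }1\le r\le2,\\
\|\phi^U-\phi^{U'}\|_{L^2}^2\ls\one_{\{\bar r\ge r_0\}}\bar r^3d^2,\qquad\|\sK*(\phi^U-\phi^{U'})\|_{L^\infty}\le C_\sigma d .
\end{gathered}
\end{equation}
For the first bound we may take $u=0$. With $a=a_i^U$, the convex hull of the support of $\phi^U$ determines $a$ and $u$. The derivatives $\pa_a\phi^U$ and $\pa_u\phi^U$ are nonzero, one even and one odd. Also $(r,b)\mapsto(a_1^U,a_2^U)$ is a diffeomorphism onto its image. So $U\mapsto\phi^U$ is an injective immersion near the states in question. When $U'$ leaves every compact set of nonvacuum states, either $\|\phi^{U'}\|_1\to0$ or the support of $\phi^{U'}$ escapes to infinity. The bound follows by compactness.

The other two bounds are clear for $d\ge\frac1{10}$. For smaller $d$ we differentiate in $(a,u)$, whose increments are $O(\bar rd)$. For large $a$, the function $\phi^U$ is supported in two intervals of length $O(1/a)$, on which its derivatives are $O(a)$. This gives the $L^2$ bound. There $\pa_u\phi^U=-\pa_v\phi^U$ and $\pa_a\phi^U=-\frac a{v-u}\pa_v\phi^U$. Integrating by parts, we find that the derivatives of $\sK*\phi^U$ are $O(1/a)$, which gives the last bound.

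\emph{Step 2: Departure from equilibrium.} Since $\phi$ is bounded, $Q_1(|\phi-\phi^U|)\ls\min\{\|\phi-\phi^U\|_1,\|\phi-\phi^U\|_1^2\}$. For $r\ge r_0$ this is $O(\cD)=O(r^{-\delta}\rho\cD)$ by Lemma \ref{edge}. For $r<r_0$ we have $\phi^U=0$, and
\[
\|\phi\|_1\ls\min\{\rho,D_0\},\qquad\|S\|_1\ls\rho D_0,\qquad D_0=\int_{\{s_0\le g_i\le2s_0\}}\mathfrak d_i\,dv .
\]
Set
\[
\mathfrak m_L'=\mathfrak m_L+\e L^3\Big(\iint\rho D_0+\int\phi\,dxdv\Big|_{\rm initial}+\int\phi\,dxdv\Big|_{\rm final}\Big).
\]
Each value of $g_i$ contributes to boundedly many $L$. So $\sum_L\mathfrak m'_L\ls1$ by \eqref{H}.

\emph{Step 3: The interaction identity.} Let $\Delta\phi=\tau_h\phi-\phi$ and
\[
I(t)=\int\sK(v-v')\,\Delta\phi(x,v)\int_x^{x+h}\phi(x',v')\,dx'\,dvdv'dx .
\]
We integrate by parts in $x$ and use that $\sK$ is odd. This gives
\[
\frac{dI}{dt}=\int\big(Q_1(\Delta\phi)-Q_\sigma(\Delta\phi)\big)dx+2\int\sK(v-v')\,\Delta\phi(x,v)\int_x^{x+h}S(x',v')\,dx'\,dvdv'dx .
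\]
The computation is justified by mollifying in $x$, since $\phi\in L^1\cap L^\infty$ and $S\in L^1$. Clearly $|I|\le C_\sigma|h|\int\phi\,dxdv$.

In the last term, the factor multiplying $S(x',v')$ is bounded by
\[
\int_{-|h|}^{|h|}\big\|\sK*(\tau_s\phi-\phi^U)(x')\big\|_{L^\infty}\,ds .
\]
This is always at most $C_\sigma|h|$. If $r(x')\ge r_0$, it is at most $C_\sigma|h|\Gamma_{|h|}(x')$, by \eqref{eqs} and because $d_s\ge\frac12$ when $\tau_sr<r/2$. So this term is controlled by Step 2 and by \eqref{source}, in which we take the small parameter to be $\sigma/C_\sigma$.

By Step 2, we may replace $\phi$ by $\phi^U$ in both quadratic forms, at the price of a factor $2$ and an error $O(\mathfrak m_L')$. We then use the first bound of \eqref{eqs} for $Q_1$, and the second together with \eqref{conv} for $Q_\sigma$. Dividing by $(1+|h|)^2$, we arrive at
\[
\cN_L\le C\sigma\sum_{R\ge r_0/2}R^{-\delta}\cN_{RL}+C_\sigma\mathfrak m'_L ,
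\]
with $C$ independent of $\sigma$. We sum over $L$. As $\sum_L\cN_L$ is finite, the first term is absorbed for small $\sigma$.
\end{proof}

\subsection{Estimate of the entropy production}

At a state $U$, the pressure is $p^U=(\kappa_1b^\gamma+\kappa_2(1-b)^\gamma)\rho^\gamma$. For frozen $b$, the weak entropy pairs of \cite{LPT94} are
\[
\eta=\rho\,\mathbb E\,\psi(u+a\xi),\qquad q=\rho\,\mathbb E\,(u+\theta a\xi)\psi(u+a\xi),\qquad a=\theta^{-1}(\gamma p^U/\rho)^{1/2}.
\]
Here $\xi\in(-1,1)$ has density proportional to $(1-\xi^2)^\lambda$. Let $\mathbf F(U)$ be the flux of \eqref{euler}, and let $\nabla$ be the gradient in the conserved variables. As an identity of one-forms on the state space,
\begin{equation}\label{Xi}
\nabla\eta\cdot d\mathbf F=dq-\Xi\,db,\qquad\Xi=\pa_b(q-u\eta)-\pa_bp^U\,\mathbb E\,\psi'(u+a\xi).
\end{equation}
The choice $\psi=v^2/2$ gives the energy pair. For this $\psi$, and for affine $\psi$, we have $\Xi=0$.

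Let $V\ge1$. A function $\sH(v,g)$ is a \emph{$V$-multiplier} if $(v,I)\mapsto\sH(v,I^2)$ is $C^{1,1}$, its Hessian is bounded by $C\one_{\{|v|\le2V\}}$, and $|\sH(v,g)-\psi(v)|\le CV^2$, where $\psi=\sH(\cdot,0)$. Put $H_i(f,v)=\int_0^f\sH(v,(s/\mathsf c_i)^{1/\lambda})\,ds$ and
\[
(\cA,\cB)=\sum_i\int(1,v)H_i(f_i,v)\,dv,\qquad\cS=\frac\rho\e\sum_i\int\sH(v,g_i)(M_i-f_i)\,dv .
\]
Then $\pa_t\cA+\pa_x\cB=\cS$. Let $(\cA^U,\cB^U)$ be the values of $(\cA,\cB)$ at $f_i=M_i^U$. They do not form an entropy pair in general. The mismatch is
\[
N=(N_0,N_1)=(\eta-\cA^U,\,q-\cB^U).
\]

A \emph{patch} is a pair $k=(L,w)$ with $L\in2^{\mathbb Z}$ and $w\in L\mathbb Z$. Fix a partition of unity $\omega_k=\omega^1(r/L)\,\omega^2((u-w)/L)$ on $\{r>0\}$, with $0\le\omega^1\in C_c^\infty(\frac12,2)$ and $0\le\omega^2\in C_c^\infty(-1,1)$. Put $\Theta_k=\min\{1,V/L\}$.

Subtracting an affine function of $v$ from $\sH$ changes none of $\cS$, $N$, $\Xi$. In the normalized variables of $k$ we may therefore use
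\[
\sH_k(v,g)=L^{-2}\big[\sH(w+Lv,L^2g)-\psi(w)-L\psi'(w)v\big],
\]
and $N$ becomes a rescaling of $(N_0,N_1-wN_0)$. On compact sets of nonvacuum states,
\begin{equation}\label{size}
|\sH_k|\ls\Theta_k(1+v^2+g),\qquad\|(\eta,q,\cA^U,\cB^U)\|_{C^{1,1}}\ls\Theta_k .
\end{equation}
The first bound is Taylor's formula. For the second, note that $\int H_i(M_i,v)\,dv$ is $\rho_i$ times the mean of $\sH_k(u+a_i\xi,a_i^2\iota^2)$ over the unit disc, with density proportional to $|\iota|^{2\lambda-1}$. The flux has the same form. The marginal of $\xi$ has a bounded density, and the Hessian of $\sH_k(v,I^2)$ is bounded and supported in a $v$-interval of length $4V/L$. Differentiation under the mean gives \eqref{size}. In the original variables it implies
\begin{equation}\label{Nb}
|N_0|\ls\rho^\gamma\min\{1,V/r\},\qquad|N_1-uN_0|+|\Xi|\ls\rho^\gamma\min\{r,V\}.
\end{equation}

Let $\mathbf M$ be the maximal operator in $x$, and let $\rho_*=(\mathbf M\rho^2)^{1/2}$. By \eqref{apr}, $\rho_*$ is bounded in $L^{\gamma+1}$.

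\begin{proposition}\label{prod}
There are numbers $\mu_k\ge0$ with $\sum_k\mu_k\ls1$ and the following property. Let $\sH$ be a $V$-multiplier. Let $\cI$ be a set of patches with $|w|\ls V+L$, such that $N=\Xi=0$ on $\operatorname{supp}\omega_k$ for $k\notin\cI$. Then, for bounded $\varphi\in H^1$ with compact support in $(0,T)\times\R$,
\[
\Big|\iint\Big[(\cA+N_0)\pa_t\varphi+(\cB+N_1)\pa_x\varphi+\varphi\sum_{k\notin\cI}\omega_k\cS\Big]\Big|\le C\|\varphi\|_\infty\sum_{k\in\cI}\Theta_k\mu_k+C\iint\rho|\Xi||\varphi|+C_V\mathcal E(\varphi),
\]
where $C$ is independent of $V$ and
\[
\mathcal E(\varphi)^2=\e\|\varphi\|_\infty^2+\e\iint\Big(|\log\e|\,|\pa_t\varphi|^2+(1+\rho_*^{\gamma-1})(\mathbf M\pa_x\varphi)^2\Big).
\]
\end{proposition}

\begin{proof}
In Steps 1--4 we fix $k$, work in its normalized variables, and write $\omega=\omega_k$. By linearity we divide $\sH_k$ by $\Theta_k$, so that \eqref{size} holds with $\Theta_k=1$. A bar denotes the average $\bar Z=\int_0^1\tau_sZ\,ds$.

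\emph{Step 1: Truncated moments.} Let $K_0=\{\frac12\le r\le2,\ |u|\le1\}$ and $K_1=\{\frac14\le r\le4,\ |u|\le2\}$. Choose $\ell\ge2$ such that $|u|+2a_i\le\ell$ on $K_1$ for every composition. Let $f_*=\max_i\mathsf c_i(2\ell)^{2\lambda}$ and $\beta(f)=\min\{f,f_*\}$. Define $X=(X_1,X_2,X_j,X_H,X_*)$ by
\begin{gather*}
X_i=\int_{-\ell}^\ell\beta(f_i)\,dv,\qquad X_j=\sum_i\int_{-\ell}^\ell v\beta(f_i)\,dv,\\
X_H=\sum_i\int_{-\ell}^\ell H_i(\beta(f_i),v)\,dv,\qquad X_*=\sum_i\int_{\ell<|v|<3\ell}\beta(f_i)\,dv .
\end{gather*}
Let $Y$ consist of the same integrals with an extra factor $v$. Then $X$ and $Y$ are bounded, and $\pa_tX+\pa_xY=S$ with
\[
|S|\ls S_k:=\rho\sum_i\int_{-3\ell}^{3\ell}|\beta'(f_i)(f_i-M_i)|\,dv .
\]
Let $X^U,Y^U$ be the values of $X,Y$ at $f_i=M_i^U$. For $U\in K_1$ the truncations have no effect on them.

The component $X_*$ detects states far from the patch. Put $\rho_0=2^{-2\lambda-1}$. Choose $r_1\le\frac18$ with $r_1^{2\lambda+1}\le\rho_0/4$, and $r_2\ge8$ such that $a_i^U\ge12\ell$ for $r\ge r_2$. Set
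\[
K_2=\{r_1\le r\le r_2,\ |u|\le3\ell\},\qquad K_3=\{r_1/2\le r\le2r_2,\ |u|\le4\ell\}.
\]
If $|u|\ge3\ell$, then $M_i^U$ is monotone on $[-3\ell,3\ell]$. If $|u|\le3\ell$ and $r\ge r_2$, it varies there by a bounded factor. In both cases $X_1^U+X_2^U\le C_1X_*^U$. Take $r_0=r_1/2$ in the definitions of $\sn$ and $\Gamma_H$, and let
\[
\sn_k=\one_{\{r\ge r_0/2\}}\sum_i\int_{-3\ell}^{3\ell}|\beta(f_i)-\beta(M_i^U)|\,dv\ls\sn .
\]
We have shown that, at every point,
\begin{equation}\label{det}
X_1+X_2-C_1X_*\le\rho_0/4+C\big(\one_{K_2}(U)+\sn_k\big).
\end{equation}

\emph{Step 2: The corrector.} Let $\hat U(X)$ be the state with conserved variables $(X_1,X_2,X_j)$, and define
\[
\cG(X)=\zeta(X)\,\omega(\hat U)\big(\eta(\hat U)-X_H\big).
\]
The smooth cutoff $\zeta$ equals $1$ near $\{X_*=0,\ \hat b\in[c_-,c_+]\}$. It vanishes unless $|X_*|\le\epsilon_0\le\rho_0/(4C_1)$ and $\hat b$ lies in a fixed compact subset of $(0,1)$. The function $\cG$ is $C^{1,1}$, and $X_1+X_2\ge\rho_0$ on its support.

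If $\epsilon_0$ is small, then $X^U\in\operatorname{supp}\cG$ implies $U\in K_0$. Indeed, \eqref{det} at equilibrium gives $U\in K_2$. Any limit of such states as $\epsilon_0\to0$ has $X_*^U=0$. Its Maxwellians are then supported in $[-\ell,\ell]$ and are not truncated, so it equals $\hat U(X^U)\in K_0$. Thus $U\in K_1$ for small $\epsilon_0$, and there $U=\hat U(X^U)\in K_0$.

It follows that $\cG(X^U)=\omega N_0(U)$ for all states, and that $\Lambda(U):=(\pa_X\cG)(X^U)$ is Lipschitz and supported in $K_0$. The $X_H$-component of $\Lambda$ is $-\omega$, and its $X_*$-component is $0$. The remaining components are $\omega\nabla\eta+N_0\nabla\omega$. By \eqref{Xi},
\begin{equation}\label{form}
\Lambda\cdot dY^U=\omega\,dN_1-\omega\Xi\,db+N_0\nabla\omega\cdot d\mathbf F .
\end{equation}
Moreover,
\begin{equation}\label{LS}
\Lambda\cdot S=-\omega\cS+O\big(\one_{K_0}(U)\rho D\big).
\end{equation}
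To see this, remove the truncations. The components $X_1,X_2,X_j$ then contribute collision invariants. The velocities with $|v|>\ell$ or $f_i\ge f_*$ lie in $\mathcal O_i$, so \eqref{size} and \eqref{d1} bound the error.

\emph{Step 3: Negligible terms.} Let $\varpi$ be Lebesgue measure on $[-16,16]$ plus unit masses at $0$, $\pm1$ and $2^{\pm2\lambda}$. Set
\begin{align*}
\sR^2&=\one_{K_3}(U)\min\{1,\cD\}+\int\Big[\big(\one_{K_3}(U)+\one_{K_3}(\tau_sU)\big)d_s^2+\tau_s\sn_k^2\Big]\varpi(ds),\\
\chi_k&=\one_{K_3}(U)+\min\Big\{1,\fint_{-16}^{16}\tau_s\rho\,ds,\fint_{-16}^{16}\tau_s\rho^2\,ds\Big\},\\
\mu_k&=\e L^3\iint\Big(\sR^2+\one_{K_0}(U)\rho D+\one_{\{r\ge r_2\}}\Gamma_2S_k\Big).
\end{align*}
For fixed $L$, the sets $K_3$ and the velocity windows overlap boundedly as $w$ varies, and $\Gamma_2$ does not depend on $w$. Since $\sn_k$ is bounded, Lemma \ref{edge} gives $\sum_w\sn_k^2\ls\one_{\{r\ge r_0/2\}}\cD$. Hence $\sum_k\mu_k\ls1$ by \eqref{conv}, \eqref{source} and Propositions \ref{pcomp} and \ref{incr}.

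We write $Z\equiv0$ if the action of the distribution $Z$ on $\varphi$ is bounded by a constant times
\begin{equation}\label{negl}
\frac{\mu_k}{\e L^3}\|\varphi\|_\infty+\iint\sR\sqrt{\chi_k}\,\big(|\pa_t\varphi|+\mathbf M\pa_x\varphi\big).
\end{equation}
We record two facts about a point $x$.
\begin{itemize}
\item[(a)] If $U(x)\in K_3$, then $|\tau_sX-X^U|+|\tau_sY-Y^U|\ls d_s+\tau_s\sn_k$. Also $|S|\ls\sR$, by \eqref{d3}.
\item[(b)] If $\tau_s\bar X(x)\in\operatorname{supp}\cG$ for some $|s|\le1$, then $\chi_k\gs1$. Averaging \eqref{det} shows that $\one_{K_2}(U)+\sn_k$ has mean $\gs1$ on $[x-2,x+2]$. Hence $\sR\gs1$ if $U(x)\notin K_3$, and $\Gamma_2\gs1$ if $r(x)\ge2r_2$.
\end{itemize}
Together they give, at all points and for $|s|\le1$,
\begin{equation}\label{close}
|\cG(\tau_s\bar X)-\omega N_0(U)|+|\pa_X\cG(\tau_s\bar X)-\Lambda(U)|\ls\sR\sqrt{\chi_k}.
\end{equation}

For a one-form $\alpha$ in the coordinates $(r,u,b)$, define its discrete pull-back
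\[
\{\alpha\}_h=h^{-1}\one_{\{d_h\le1/10\}}\,\alpha(U)\cdot(\tau_hU-U).
\]
Let $A$ be Lipschitz and supported in $K_0$, and let $B$ be bounded and $C^{1,1}$ on $K_1$. For $h\in\{1,2^{\pm2\lambda}\}$, Taylor's formula gives
\begin{equation}\label{tay}
\{A\,dB\}_h=A(U)\,h^{-1}\big(B(\tau_hU)-B(U)\big)+O(\sR^2).
\end{equation}
If $B\in C^{1,1}$ and the Lipschitz form $\alpha$ are supported in $K_0$, then
\begin{equation}\label{calc}
\pa_xB(U)\equiv\{dB\}_1,\qquad\{\alpha\}_1\equiv\{\alpha\}_h\quad\text{for }h=2^{\pm2\lambda}.
\end{equation}
The first relation holds because $\pa_x\bar B=\tau_1B-B=\{dB\}_1+O(\sR^2)$ and $|\bar B-B|\ls\sR\sqrt{\chi_k}$. For the second, it suffices to take $\alpha=A\,dB$, with $B$ smooth and supported in $K_2$. By \eqref{tay}, the difference of the two sides is $A\pa_xZ+O(\sR^2)$, where $Z=\bar B-\fint_0^h\tau_sB\,ds$. Both $Z$ and $\pa_xZ$ are $O(\sR)$. Therefore
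\[
A\pa_xZ=(A-\bar A)\pa_xZ-Z\pa_x\bar A+\pa_x(\bar AZ)\equiv0 .
\]

\emph{Step 4: The balance law on one patch.} We have
\[
\pa_t\cG(\bar X)=\pa_X\cG(\bar X)\cdot\bar S-\pa_X\cG(\bar X)\cdot(\tau_1Y-Y).
\]
By \eqref{close}, the left-hand side is $\equiv\pa_t(\omega N_0)$.

Test the first term on the right with $\varphi$, and move the average from $S$ to the other factors. The result differs from $\iint\varphi\Lambda\cdot S$ by at most
\[
\|\varphi\|_\infty\iint|S|\sup_{|s|\le1}|\pa_X\cG(\tau_s\bar X)-\Lambda|+C\iint|S||\Lambda|\,\mathbf M\pa_x\varphi .
\]
The second integral has the form \eqref{negl} by (a). The first integrand is $O(\sR^2)$ when $U\in K_3$, by (a) and \eqref{close}. It is also $O(\sR^2)$ when $U\notin K_3$ and $r\le2r_2$, by (b) and because $S$ is then bounded. When $r>2r_2$, it is $O(\Gamma_2S_k)$ by (b). With \eqref{LS}, we get $\pa_X\cG(\bar X)\cdot\bar S\equiv-\omega\cS$.

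In the flux term, replacing $\pa_X\cG(\bar X)$ by $\Lambda$ costs $O(\sR^2)$, by (a), (b) and \eqref{close}. With $Z=Y-Y^U$, summation by parts gives
\[
\Big|\iint\varphi\Lambda\cdot(\tau_1Z-Z)\Big|\ls\|\varphi\|_\infty\iint|Z||\tau_{-1}\Lambda-\Lambda|+\iint|Z||\Lambda|\,\mathbf M\pa_x\varphi .
\]
This is again bounded by \eqref{negl}: we have $|Z|\ls\sR$ if $U\in K_3$, and otherwise $\tau_{-1}\Lambda\ne\Lambda$ forces $\sR\gs1$. By \eqref{tay}, the flux term is thus $\equiv-\{\Lambda\cdot dY^U\}_1$. Using \eqref{form} and the first relation of \eqref{calc} with $B=\omega N_1$, we obtain
\begin{equation}\label{patch}
\pa_t(\omega N_0)+\pa_x(\omega N_1)+\omega\cS\equiv\{\omega\Xi\,db\}_1+\{\alpha_k\}_1,\qquad\alpha_k=N_1\,d\omega-N_0\nabla\omega\cdot d\mathbf F .
\end{equation}

\emph{Step 5: Summation over the patches.} The form $\alpha_k$ is unchanged when $(N_1,\mathbf F)$ is replaced by its counterpart in a moving frame. So \eqref{patch} holds in the original variables, with step $h_L$ and with the error \eqref{negl} multiplied by $\Theta_k\e L^3$. We sum over $k\in\cI$. The left-hand sides add up to
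\[
\pa_t(\cA+N_0)+\pa_x(\cB+N_1)-\sum_{k\notin\cI}\omega_k\cS .
\]
The form $\alpha_k$ is linear in $\omega_k$ and vanishes for $k\notin\cI$. Hence $\sum_{k\in\cI}\alpha_k=0$. Each patch $k$ meets boundedly many patches $k'$, and for these $L'/L\in\{\frac12,1,2\}$. By the second relation of \eqref{calc},
\[
\sum_{k\in\cI}\{\alpha_k\}_{h_L}=\sum_{k\in\cI}\sum_{k'}\{\omega_{k'}\alpha_k\}_{h_L}\equiv\sum_{k'}\Big\{\omega_{k'}\sum_{k\in\cI}\alpha_k\Big\}_{h_{L'}}=0 .
\]

Since $\pa_xb=c_0'(y)\rho$, we have $|\{\omega_k\Xi\,db\}_{h_L}|\ls\omega_k|\Xi|\fint_0^{h_L}\tau_s\rho\,ds$. The part where $\tau_s\rho\le2\rho$ sums to $O(\rho|\Xi|)$. On the other part $d_s\gs1$. By \eqref{Nb}, the Cauchy--Schwarz inequality and Proposition \ref{incr}, its integral is at most
\[
CV\Big(\sum_L\iint\omega^1(r/L)\rho^{\gamma+1}\fint_0^{h_L}d_s^2\,ds\Big)^{1/2}\Big(\iint\rho^{\gamma-1}\rho_*^2\Big)^{1/2}\ls V\sqrt\e .
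\]

It remains to sum the second term of \eqref{negl}. By the Cauchy--Schwarz inequality and $\sum\mu_k\ls1$, the square of this sum is bounded, in the original variables, by
\[
C\e\sum_{k\in\cI}\Theta_k^2L^2\iint\chi_k\Big(|\pa_t\varphi|^2+(w^2+L^2)(\mathbf M\pa_x\varphi)^2\Big).
\]
For each $L\le1$, the set $\cI$ contains at most $C_V/L$ patches, so these levels give a convergent series. For each $L>1$ it contains at most $C_V$ patches, and $\Theta_kL\le V$. The total mass is bounded and $L^{2\lambda+1}h_L=\e L$, so
\[
\chi_k\ls\one_{\{r\approx L\}}+\min\big\{1,(\e L)^{-1},\rho_*^2L^{-4\lambda-2}\big\}.
\]
Summing over the patches of $\cI$ with $L>1$, we get $\sum\chi_k\le C_V|\log\e|$ and $\sum L^2\chi_k\le C_V\rho_*^{\gamma-1}$. The sum is therefore at most $C_V\mathcal E(\varphi)^2$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We use two known results.

\emph{The div-curl lemma} \cite{CDM11}. Let $X_n\rightharpoonup X$ and $Y_n\rightharpoonup Y$ in $L^2(\Omega;\R^2)$, where $\Omega$ is a bounded Lipschitz domain. Suppose that $X_n\cdot Y_n$ is equi-integrable, and that $\operatorname{div}X_n$ and $\operatorname{curl}Y_n$ converge in the dual of $W_0^{1,\infty}(\Omega)$. Then $X_n\cdot Y_n\rightharpoonup X\cdot Y$ in $L^1(\Omega)$.

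\emph{Reduction of Young measures} (\cite[Sections 5 and 7]{CP10}; for $\gamma\le\frac53$ see also \cite{LW07}). Fix a pressure law $\kappa\rho^\gamma$ with $1<\gamma<3$. Let $\langle\cdot\rangle_\nu$ be the mean for a probability measure $\nu$ on the states, with $\langle\rho^{\gamma+1}+\rho|u|^3\rangle_\nu<\infty$. Suppose that
\[
\langle\eta\tilde q-\tilde\eta q\rangle_\nu=\langle\eta\rangle_\nu\langle\tilde q\rangle_\nu-\langle\tilde\eta\rangle_\nu\langle q\rangle_\nu
\]
for all weak entropy pairs generated by $\psi,\tilde\psi\in C_c^\infty(\R)$. Then $\nu$ is a Dirac mass in the variables $(\rho,\rho u)$.

\emph{Step 1: Test functions.} Let $\sH=\psi(v)$ be a $V$-multiplier, and let $\cI=\{|w|\le C_2(V+L)\}$ with $C_2$ large. On the other patches, $\psi$ is affine on $\{|v-u|\le a+2a_1+2a_2\}$. There $N=\Xi=0$, and $|\cS|\ls\rho D/\e$ by \eqref{d1}. Proposition \ref{prod} gives
\begin{equation}\label{key}
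\Big|\iint(\cA+N_0)\pa_t\varphi+(\cB+N_1)\pa_x\varphi\Big|\le C\|\varphi\|_\infty+C\iint\rho|\Xi||\varphi|+C_V\mathcal E(\varphi).
\end{equation}
For Lipschitz $\varphi$ supported in a fixed compact set, $\mathcal E(\varphi)\le o(1)\|\nabla\varphi\|_\infty$. We also have $\mathcal E(\varphi)\to0$ if $\varphi$ is a fixed function in $C_c^1$ times a smooth function of $y$. Indeed, $\pa_xy=\rho$ is bounded in $L^2\cap L^{\gamma+1}$. For $\pa_ty=-j$, splitting at $\rho=\e^{-1/\gamma}$ and using \eqref{apr} gives $\e\iint j^2\le C_T\,\e^{1-1/\gamma}$.

\emph{Step 2: Higher integrability.} Following \cite{LPT94,CP10}, we use a truncation of $v|v|$. Let $\psi$ be odd with $\psi'=\min\{|v|,V\}$. Then
\[
q-u\eta=\theta\rho a\,\mathbb E\,\xi\big(\psi(u+a\xi)-\psi(u)\big)\gs\rho^\gamma\min\{|u|+r,V\}\gs|\Xi| .
\]
By \eqref{Nb} and the choice of $\cI$, $|N_1|\ls\rho^\gamma\min\{|u|+r,V\}$. In addition, $\int|\cA+N_0|\,dx\ls1$ and $\int|\cB+N_1|\,dx\ls V$.

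Let $0\le\chi(t)\le1$ be a cutoff in $(0,T)$ with $\|\chi'\|_{L^1}\le2$. Let $\zeta\ge0$ be a cutoff equal to $1$ on $[-1,1]$. Take $\varphi=\chi(t)\zeta(x/R)e^{Ky}$ in \eqref{key}. The derivatives of $e^{Ky}$ produce
\[
K\iint\varphi\rho\Big[q-u\eta+\sum_i\int(v-u)(\psi(v)-\psi(u))(f_i-M_i^U)\,dv\Big].
\]
The last sum contributes $O_{K,V}(\sqrt\e)$, by \eqref{d3}. The derivatives of the cutoffs contribute at most $C_K(1+VT/R)$. For a large $K$, independent of $V$, the term with $\Xi$ is absorbed. Let $\e\to0$ and then $R\to\infty$. For every compact $Q\subset(0,T)\times\R$ we obtain
\begin{equation}\label{hi1}
\limsup_{\e\to0}\int_Q\rho^{\gamma+1}\min\{|u|+r,V\}\,dxdt\le C,
\end{equation}
with $C$ independent of $Q$ and $V$.

Next take $\varphi=\chi(t)\zeta(x/R)\arctan x$. The terms with $\Xi$ and $N_1$ are bounded by \eqref{hi1} and the energy, since $\rho^\gamma\le\rho+\rho^{\gamma+1}$. As $\cB=\int v\psi F\,dv$, we get in the same way
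\begin{equation}\label{hi2}
\limsup_{\e\to0}\int_Q\frac1{1+x^2}\int v^2\min\{|v|,V\}F\,dv\,dxdt\le C_T .
\end{equation}
The function $v\psi(v)$ is convex. By Jensen's inequality, \eqref{hi2} also bounds $\rho u^2\min\{|u|,V\}$.

\emph{Step 3: Compactness.} We restore the index $\e$ and use a diagonal argument in $T$. By \eqref{H}, $\rho^\e$ is bounded in $L^\infty_tL^\gamma_x$ and $j^\e$ in $L^\infty_tL_x^{2\gamma/(\gamma+1)}$. The densities are tight, because the initial ones are and $j^\e$ is bounded in $L^\infty_tL^1_x$. Along a subsequence, $y^\e$ therefore converges locally uniformly to the mass coordinate $y$ of the weak limit of $\rho^\e$. Hence $b^\e\to b=c_0(y)$ locally uniformly. By \eqref{d3}, Proposition \ref{pcomp} and the energy bound,
\begin{equation}\label{eqm}
\int\langle v\rangle\,|f_i^\e-M_i^{U^\e}|\,dv\to0\qquad\text{in }L^1_{\rm loc}.
\end{equation}

Let $\psi\in C_c^\infty(\R)$. By \eqref{eqm}, $(\cA+N_0,\cB+N_1)-(\eta,q)(U^\e)\to0$ in $L^1_{\rm loc}$. Also $\iint\rho^\e|\Xi|\le C_\psi$ by \eqref{Nb}. Thus \eqref{key} gives, for $\varphi$ supported in a fixed compact set,
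\[
\Big|\iint\eta(U^\e)\pa_t\varphi+q(U^\e)\pa_x\varphi\Big|\le C_\psi\|\varphi\|_\infty+o(1)\|\nabla\varphi\|_\infty .
\]
By the Arzel\`a--Ascoli theorem, $\pa_t\eta(U^\e)+\pa_xq(U^\e)$ is locally compact in the dual of $W_0^{1,\infty}$. We have $|\eta|+|q|\le C_\psi\rho^\e$, which is bounded in $L^{\gamma+1}$ with $\gamma+1>2$. So the div-curl lemma applies.

It follows that the Young measure of $(\rho^\e,j^\e)$ satisfies the commutation relation at a.e.\ $(t,x)$, for the pressure law with composition $b(t,x)$. It has the required moments, by \eqref{apr}, \eqref{hi2} and monotone convergence in $V$. Hence it is a Dirac mass. Along a subsequence, $(\rho^\e,j^\e)\to(\rho,\rho u)$ a.e.\ and in $L^1_{\rm loc}$, and $\rho^{\gamma+1}+\rho|u|^3$ is locally integrable.

Put $\rho_1=b\rho$ and $\rho_2=(1-b)\rho$. By \eqref{eqm}, $f_i^\e\to M_i[\rho_i,u]$ in $L^1_{\rm loc}(dtdx;L^1(dv))$. By \eqref{hi2}, the part of $\int v^2F^\e dv$ coming from $|v|>V$ is asymptotically $O(1/V)$ in $L^1(Q)$. A time interval $(0,\tau)$ contributes $O(\tau)$ by \eqref{H}. So the convergence holds with the weight $\langle v\rangle^2$. We can now pass to the limit in the conservation laws of \eqref{bgk}, including their initial data, and obtain \eqref{euler}. The bound on the total energy follows from \eqref{H} and Fatou's lemma.

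\emph{Step 4: The entropy inequality.} The energy flux is not known to be equi-integrable, so we truncate it. Let $\Psi$ be smooth and nondecreasing, with $\Psi(z)=z/2$ for $z\le1$ and $\Psi$ constant for $z\ge4$. For dyadic $V\ge1$ take the $V$-multiplier and the set of patches
\[
\sH=V^2\Psi\Big(\frac{v^2+g}{V^2}\Big),\qquad\cI_V=\big\{|w|+L\ge V/C_2,\ |w|\le C_2(V+L)\big\}.
\]
Write $\varrho=|u|+r$, dropping the index $\e$ again. We claim that on the patches outside $\cI_V$,
\begin{equation}\label{out}
N=\Xi=0,\qquad\cS\le C\min\Big\{\frac\varrho V,\frac V\varrho\Big\}\frac{\rho D}\e .
\end{equation}

If $|w|>C_2(V+L)$, then $\sH$ is constant near the supports of the Maxwellians. Hence $N=\Xi=0$, and $|\cS|\ls\e^{-1}\rho V^2\int_{|v|\le2V}F\,dv\ls\e^{-1}(V/u)^2\rho D$.

If $|w|+L<V/C_2$, then both $(\eta,q)$ and $(\cA^U,\cB^U)$ equal the energy pair, so $N=\Xi=0$. In $\cS$ we subtract the collision invariant $\frac12(v^2+G_i)$ from $\sH$. Where $v^2+g_i\le V^2$, the integrand is $-\frac12\mathfrak d_i\le0$. Elsewhere $v\in\mathcal O_i$ and $\sz_i\gs v^2+g_i\ge V^2$. Since $\sH\ge0$ and $f_i\ge M_i$ there, the integrand is at most $C\varrho(\varrho+|v|)|f_i-M_i|\ls(\varrho/V)\sz_i|f_i-M_i|$. Now \eqref{d1} gives \eqref{out}.

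Fix $0\le\varphi\in C_c^1((0,T)\times\R)$. By Proposition \ref{prod} and \eqref{out},
\begin{gather*}
-\iint(\cA+N_0)\pa_t\varphi+(\cB+N_1)\pa_x\varphi\le C\|\varphi\|_\infty\,\mathsf e_V^\e+o(1),\\
\mathsf e_V^\e=\sum_{k\in\cI_V}\Theta_k\mu_k+\frac1\e\iint\min\Big\{\frac\varrho V,\frac V\varrho\Big\}\rho D+\int_{\operatorname{supp}\varphi}\rho|\Xi|\,dxdt .
\end{gather*}
A patch belongs to $\cI_V$ only if $V\ls L$ or $V\approx|w|$. Summing over dyadic $V\le V_1$ and using \eqref{Nb}, we find
\[
\sum_{V\le V_1}\mathsf e_V^\e\le C+C\int_{\operatorname{supp}\varphi}\rho^{\gamma+1}\min\{r,V_1\}\,dxdt .
\]
By \eqref{hi1}, the series $\sum_V\liminf_\e\mathsf e_V^\e$ converges, so its terms tend to $0$.

For fixed $V$ the multiplier is bounded. By Step 3, $(\cA+N_0,\cB+N_1)$ converges in $L^1_{\rm loc}$ to the pair $(\eta,q)$ of the limit solution generated by $V^2\Psi(v^2/V^2)$. As $V\to\infty$, this pair converges pointwise to $(E,(E+p)u)$. It is dominated by $C\rho(1+|u|+r)^3$, which is locally integrable. This proves \eqref{ent} and completes the proof. \qed

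\appendix

\section{On truncated Maxwellians}\label{appA}

We omit the index $i$. For $s>0$, on the set $\{|g-G|\le s\}$ both $f$ and $M$ lie between $\mathsf c(G-s)_+^\lambda$ and $\mathsf c(G+s)_+^\lambda$. On its complement, $|f-M|\le\mathfrak d/s$. Hence, for any measurable set $\Omega\subset\R$,
\begin{equation}\label{split}
\int_\Omega|f-M|\,dv\le\frac Ds+\mathsf c\int_{\Omega\cap\{|g-G|\le s\}}\big[(G+s)_+^\lambda-(G-s)_+^\lambda\big]dv .
\end{equation}

\begin{proof}[Proof of Lemma \ref{dist}]
On $\mathcal O$ we have $g-G\ge\sz/3$. This gives $f\ge M$ and the first bound of \eqref{d1}. Since $\int(G\pm s)_+^\lambda dv=C(a^2\pm s)^{\lambda+1/2}$, inequality \eqref{split} gives
\[
\|f-M\|_1\ls D/s+s\rho_i/a^2\qquad\text{for }0<s\le a^2 .
\]
If $D\le\rho_ia^2$, take $s=a\sqrt{D/\rho_i}$. Otherwise use $\|f-M\|_1\le2\rho_i$. This proves the second bound of \eqref{d1}.

Outside $\mathcal O$ we have $\sz\le3a^2$ and $\sw\ls1+|u|+a$. The bounds \eqref{d2} follow by splitting the integrals into $\mathcal O$ and its complement, and applying the Cauchy--Schwarz inequality on $\mathcal O$.
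\end{proof}

\begin{proof}[Proof of Lemma \ref{edge}]
If $|c-b|\ge\frac12\min\{c_-,1-c_+\}$, both left-hand sides are $O(\rho)=O(r^{-2}\cD)$. If $r$ is bounded, both are $O(\sqrt\cD)$ by \eqref{d3}. So we may assume that $a\approx r$ is large.

Let $\beta$ be constant on $[f_*,\infty)$, and let $\Omega=\{\min\{f,M\}\le f_*\}$. Both $|\beta(f)-\beta(M)|$ and $|\beta'(f)(f-M)|$ are bounded by $C\one_\Omega|f-M|$. Let $s\le a^\delta$. On $\Omega\cap\{|g-G|\le s\}$ we have $-s\le G\le C+s$, so $|v-u|\approx a$. Taking $G$ as the variable of integration in \eqref{split} and using $\lambda<2$, we get
\[
\int_\Omega|f-M|\,dv\ls\frac Ds+\frac{s(1+s)^\lambda}a\ls\frac Ds+sa^{2\delta-1}.
\]
The choice $s=\min\{a^\delta,a^{1/2-\delta}\sqrt D\}$ gives the bound $a^{-\delta}D+a^{\delta-1/2}\sqrt D$.

It remains to replace $M$ by $M^U$ in the first estimate. We have $|\pa_a\beta(M)|=\frac a{|v-u|}|\pa_v\beta(M)|$, and $|v-u|\approx a$ on the support of this function. So $\|\pa_a\beta(M)\|_1\ls1$, and $\|\beta(M)-\beta(M^U)\|_1\ls r|c-b|\ls\sqrt\cD$.
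\end{proof}

\section{Global existence of solutions}\label{appB}

For the classical BGK equation with a density-dependent collision frequency in a slab, see \cite{CS26}. For \eqref{bgk} we need the following statement.

\begin{theorem}
Let $\e>0$, and let the initial data be nonnegative, bounded and compactly supported. Then \eqref{bgk} has a global solution satisfying \eqref{class}.
\end{theorem}

\begin{proof}
Replace the collision frequency by $\nu_n=\rho\,\chi((|u|+r)/n)$, where $0\le\chi\le1$ is a smooth compactly supported cutoff equal to $1$ near $0$. The function $\nu_n$ is Lipschitz in $(\rho,j)$. The map $(\rho_1,\rho_2,j)\mapsto\nu_nM_i$ is Lipschitz with values in $L^1(dv)$, because $\|\pa_{\rho_i}M_i\|_1=1$ and $\|\pa_uM_i\|_1\ls\rho_i^{1-\theta}$.

Given $f$, solve the linear equations $\e\sT\tilde f_i=\nu_n[f](M_i[f]-\tilde f_i)$. Where $\nu_n\neq0$, the Maxwellians have heights and supports bounded in terms of $n$. Hence, for large $\Lambda_n$, the map $f\mapsto\tilde f$ preserves the set of functions with $0\le f_i\le\Lambda_n\one_{\{|v|\le\Lambda_n\}}$. On this set it is a contraction in $C_tL^1_{x,v}$ for short times, with a time step depending only on $n$ and $\e$. This gives global solutions $f^n$, which are bounded and compactly supported on bounded time intervals.

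By Lemma \ref{mom}(i), $\sup_t\sI_m$ and $\iint\nu_n\cT_m$ are bounded uniformly in $n$ for every $m$. Since $\nu_n\rho\le\rho+\nu_n\rho^\gamma$, we have
\[
\nu_n\int(1+v^2+g_i)^mf_i\,dv\ls\nu_n\cT_{2m}+\int\langle v\rangle^{2m}F\,dv .
\]
So \eqref{class} holds uniformly in $n$, with $\nu_n$ in place of $\rho$.

The moment bounds control $\rho^n$ in $L^\infty_tL^q_x$ for every finite $q$. They also control $f_i^n$ and $\nu_n(M_i^n-f_i^n)$ in $L^2$. By the averaging lemma \cite{GLPS88} and the velocity moments, $\rho_i^n$ and $j^n$ converge a.e.\ and in $L^2_{\rm loc}$ along a subsequence. Then $\nu_n\to\rho$ and $\nu_nM_i^n\to\rho M_i$ strongly, and $\nu_nf_i^n\rightharpoonup\rho f_i$. The weak limit $f$ therefore solves \eqref{bgk}. Its right-hand side is integrable, so $f_i\in C_tL^1_{x,v}$. Finally, \eqref{class} follows from the weak lower semicontinuity of convex integrals.
\end{proof}

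\end{document}
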